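\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ptr}{/\!/}

\title[A short proof of the equations for most probable paths]
{A short proof of the equations for most probable paths of anisotropic Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grong and Sommer showed that the most probable paths of an anisotropic Brownian motion on a Riemannian manifold solve a system in which the curvature couples the velocity to a two-vector field. We give a short proof of their theorem. The energy of a path is linear in the transported inverse covariance. This leads to an exact formula for the difference of two energies, in which that tensor multiplies a factor vanishing on the reference path. Parallel transport therefore never has to be differentiated with respect to the path, and the equations follow from a variation in a single chart. Smoothness of the path is part of the conclusion.
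\end{abstract}

\maketitle

\section{Introduction}
An anisotropic Brownian motion on a Riemannian manifold carries its covariance along by parallel transport. Its most probable paths, in the sense of Sommer and Svane \cite{SS}, minimize the energy of the Euclidean path that drives them. Their equations were found by Grong and Sommer \cite[Theorem~5.1]{GS1}. What separates the problem from that of geodesics is that it is not local: moving a short piece of the path rotates the covariance at all later times.

In this paper, we show that this rotation need not be computed. We record the remaining part of a path $\gamma$ in a tensor $N$, the integrated square of its velocity. By the fundamental theorem of calculus, the difference between the energy of a competitor and that of $\gamma$ is then an integral over only those times where the two paths differ. In the integrand, the covariance of the competitor multiplies a factor that vanishes at $\gamma$, so its derivative does not enter the first variation. What remains is the usual calculation for geodesics together with one commutation of covariant derivatives. The two-vector field in the equations appears as a contraction of $N$.

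\subsection{Background}
Most probable paths were first studied as normal sub-Riemannian geodesics in the frame bundle \cite{So,SS}. The proof in \cite{GS1} removed the assumption of normality. It works on the Hilbert manifold of horizontal curves in the orthonormal frame bundle, describes the tangent spaces by Cartan's structure equations, and shows that the endpoint map is a submersion. The first variation then contains an iterated integral of the curvature, which is resolved by integration by parts. A second proof, valid for more general processes, is given in \cite[Theorem~3.1]{GS2}. It combines the derivative of the development map (see also \cite[Lemma~2.1]{CGT}) with the implicit function theorem and a dimension count. The problem is also cast as one of optimal control on a frame bundle in \cite[Section~3.1]{GS2}. More recently, Huang \cite[Section~6]{Hu} has treated Lagrangians of the transported velocity, starting from a formula for the variation of that velocity.

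The proof below uses no frame bundle, manifold of paths or multiplier rule, and no formula for the variation of parallel transport. The principle behind it is known in control theory: for a problem that is linear in the state, pairing the perturbed state with the adjoint of the reference trajectory gives the increment of the cost exactly, see e.g.\ \cite[Section~2.3]{PS}. Our contribution is to apply it with the inverse covariance as the state and $N$ as the adjoint. Holding the components of a tensor fixed while the path is varied also occurs in Leclerc's derivation \cite{Le} of the Mathisson--Papapetrou equations, which have the same form as the equations here.

\subsection{Outline}
Section~\ref{sec:paths} fixes notation and gives the identity for the energy. The theorem is stated and proved in Section~\ref{sec:dynamics}. The routine passage from length to energy is included in Appendix~\ref{sec:repar}.

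\section{Parallel transport and most probable paths}\label{sec:paths}
We first recall the definitions, and then prove the identity on which the argument rests. Throughout, $(M,g)$ is a Riemannian manifold of dimension $d$, not necessarily complete. All curves are absolutely continuous.

\subsection{Covariant derivatives along curves}
Let $\nabla$ be the Levi-Civita connection and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ its curvature. As in \cite{GS1}, we write $R(X\wedge Y)=R(X,Y)$. In a chart, the covariant derivative of a field $Q$ along a curve $\gamma$ is $D_tQ=\dot Q+\Gamma_\gamma(\dot\gamma)Q$. Here the Christoffel matrices $\Gamma(\cdot)$, like $R(X,Y)$, act on tensors by the Leibniz rule.

Consider curves $\gamma_s=\gamma+sw$ in the chart, with $w$ smooth, and let $W$ be the vector field along $\gamma$ with components $w$. If $Q$ is a field along $\gamma_s$ whose components do not depend on $s$, then at $s=0$ we have the standard identities
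\begin{equation}\label{commute}
\begin{split}
D_s\dot\gamma_s&=\dot w+\Gamma(w)\dot\gamma=D_tW,\\
(D_sD_t-D_tD_s)Q&=\big((\partial_w\Gamma)(\dot\gamma)-(\partial_{\dot\gamma}\Gamma)(w)+[\Gamma(w),\Gamma(\dot\gamma)]\big)Q=R(W,\dot\gamma)Q.
\end{split}
\end{equation}
They hold at every $t$ where $\dot\gamma$ and $\dot Q$ exist.

\subsection{Length and energy}
Fix $x\in M$, $T>0$ and a symmetric, positive definite endomorphism $\Sigma$ of $T_xM$. For a curve $c:[0,T]\to M$ starting at $x$, let $\ptr_t:T_xM\to T_{c(t)}M$ be parallel transport along $c$ and put $\Sigma_t=\ptr_t\Sigma\ptr_t^{-1}$. We regard the inverse covariance as a linear form on two-tensors along $c$,
\[
h^c(u\otimes u')=\langle\Sigma_t^{-1}u,u'\rangle,\qquad u,u'\in T_{c(t)}M.
\]
This form is symmetric and parallel, so any absolutely continuous two-tensor field $Q$ along $c$ satisfies
\begin{equation}\label{parallel}
h^c(D_tQ)=\frac{d}{dt}h^c(Q).
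\end{equation}
The length and the energy of $c$ are
\[
L(c)=\int_0^T h^c(\dot c\otimes\dot c)^{1/2}\,dt,\qquad
E(c)=\frac12\int_0^T h^c(\dot c\otimes\dot c)\,dt,
\]
and we call the integrand of $L$ the \emph{speed}. Thus $E(c)$ is the Euclidean energy of the driving path $b$ given by $\dot b=\Sigma^{-1/2}\ptr_t^{-1}\dot c$. Following \cite[Section~4]{GS1}, a curve from $x$ to $y$ is \emph{most probable} if it minimizes $L$ among all such curves. Just as for geodesics, it can be reparametrized to have constant speed, and the most probable curves of constant speed are exactly the minimizers of $E$, see Appendix~\ref{sec:repar}.

\subsection{An identity for the energy}
Let $\gamma$ be a curve of finite energy starting at~$x$. Define a symmetric two-tensor field along $\gamma$ by
\[
N(t)=-(\ptr_t\otimes\ptr_t)\int_t^T v(\tau)\otimes v(\tau)\,d\tau,\qquad v(t)=\ptr_t^{-1}\dot\gamma(t).
\]
It is absolutely continuous and satisfies
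\begin{equation}\label{N}
D_tN=\dot\gamma\otimes\dot\gamma,\qquad N(T)=0.
\end{equation}

\begin{lemma}\label{le:energy}
Let $c$ be any curve of finite energy starting at $x$. If $Q$ is an absolutely continuous two-tensor field along $c$ with $Q(0)=N(0)$ and $Q(T)=0$, then
\[
E(c)-E(\gamma)=\frac12\int_0^T h^c(\dot c\otimes\dot c-D_tQ)\,dt.
\]
\end{lemma}
\begin{proof}
By \eqref{parallel}, $\int_0^T h^c(D_tQ)\,dt=-h^c(N(0))=\int_0^T\langle\Sigma^{-1}v,v\rangle\,dt=2E(\gamma)$.
\end{proof}

\section{Dynamics}\label{sec:dynamics}
We obtain the equations by applying Lemma~\ref{le:energy} to curves close to $\gamma$.

\subsection{Equations for most probable paths}
\begin{theorem}[Grong and Sommer {\cite[Theorem~5.1]{GS1}}]\label{th:main}
Let $\gamma:[0,T]\to M$ be a most probable curve from $x$ to $y$ for the covariance $\Sigma$, reparametrized to have constant speed. Then $\gamma$ is smooth, and there is a smooth two-vector field $\chi$ along $\gamma$ such that
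\begin{equation}\label{mpp}
\left\{\quad
\begin{aligned}
D_t\dot\gamma&=\Sigma_tR(\chi)\dot\gamma,\\
D_t\chi&=\dot\gamma\wedge\Sigma_t^{-1}\dot\gamma,\qquad\chi(T)=0.
\end{aligned}\right.
\end{equation}
\end{theorem}

\begin{proof}
Write $h=h^\gamma$ and $p=\Sigma_t^{-1}\dot\gamma$. Define $\chi$ as the image of $N$ under the linear map $u\otimes u'\mapsto u\wedge\Sigma_t^{-1}u'$. This map is parallel, so \eqref{N} gives the second line of \eqref{mpp}. It remains to prove smoothness and the equation $D_tp=R(\chi)\dot\gamma$.

Let $J=[t_0,t_1]\subseteq[0,T]$ be an interval that $\gamma$ maps into a chart, and let $w:J\to\mathbb{R}^d$ be smooth with compact support in $(t_0,t_1)$. For small $s$, put $\gamma_s=\gamma+sw$ on $J$, and let $N_s$ be the field along $\gamma_s$ with the same components as $N$. Outside $J$, put $\gamma_s=\gamma$ and $N_s=N$. By \eqref{N}, the field
\[
Z_s=\dot\gamma_s\otimes\dot\gamma_s-D_tN_s
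\]
vanishes outside $J$, and $Z_0=0$. Lemma~\ref{le:energy} gives
\begin{equation}\label{quotient}
\frac{E(\gamma_s)-E(\gamma)}{s}=\frac12\int_J h^{\gamma_s}\Big(\frac{Z_s}{s}\Big)\,dt.
\end{equation}

We let $s\to0$. In the chart, $Z_s=\dot\gamma_s\otimes\dot\gamma_s-\dot N-\Gamma_{\gamma_s}(\dot\gamma_s)N$ is smooth in $s$, with $|\partial_sZ_s|\le C(1+|\dot\gamma|)$. Since $Z_0=0$, the quotient $Z_s/s$ obeys the same bound and tends to $D_sZ_s|_{s=0}$. Moreover, $h^{\gamma_s}\to h$ uniformly on $J$ by Gr\"onwall's inequality, because these forms agree at $t_0$ and solve the linear equations $\dot h^{\gamma_s}=h^{\gamma_s}\circ\Gamma_{\gamma_s}(\dot\gamma_s)$, whose coefficients converge in $L^1$. By dominated convergence, \eqref{quotient} tends to $\frac12\int_Jh(D_sZ_s|_{s=0})\,dt$.

At $s=0$, the identities \eqref{commute} give
\[
D_sZ_s=D_tW\otimes\dot\gamma+\dot\gamma\otimes D_tW+R(\dot\gamma,W)N-D_tD_sN_s.
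\]
We apply $\frac12h$ and integrate. The first two terms contribute $\langle p,D_tW\rangle$. The last term integrates to zero by \eqref{parallel}, as $D_sN_s=\Gamma(w)N$ vanishes at both ends of $J$. For the third term, the pair symmetry of the curvature shows that
\[
\tfrac12h\big(R(\dot\gamma,W)(u\otimes u)\big)=\langle R(\dot\gamma,W)u,\Sigma_t^{-1}u\rangle
=\langle R(u\wedge\Sigma_t^{-1}u)\dot\gamma,W\rangle
\]
for every vector $u$, and $N$ is a linear combination of tensors $u\otimes u$. Since $\gamma$ minimizes $E$, we conclude that
\begin{equation}\label{variation}
0=\frac{d}{ds}E(\gamma_s)\Big|_{s=0}=\int_J\big(\langle p,D_tW\rangle+\langle R(\chi)\dot\gamma,W\rangle\big)\,dt.
\end{equation}

This is the weak form of the required equation. Indeed, with $\flat$ denoting the lowering of an index, \eqref{variation} reads $\int_J(p^\flat(\dot w)+k(w))\,dt=0$ for the integrable covector field $k=p^\flat\circ\Gamma(\dot\gamma)+(R(\chi)\dot\gamma)^\flat$. As $w$ is arbitrary, the du Bois-Reymond lemma shows that $p^\flat$, after a change on a null set, is absolutely continuous on $J$ with derivative $k$. In other words, $D_tp=R(\chi)\dot\gamma$. Hence $(\gamma,\Sigma_t,p,\chi)$ is an absolutely continuous solution of
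\[
\dot\gamma=\Sigma_tp,\qquad D_t\Sigma_t=0,\qquad D_tp=R(\chi)\Sigma_tp,\qquad D_t\chi=\Sigma_tp\wedge p.
\]
In the chart, this is a first order system with smooth right-hand side, so the solution is smooth. Every point of $[0,T]$ has such a $J$ as a relative neighborhood, and $D_t\dot\gamma=\Sigma_tD_tp$ gives the first line of \eqref{mpp}.
\end{proof}

\subsection{Consequences of the proof}
We end with two observations.

\begin{remark}[Critical curves]
Minimality was used only for the first equality in \eqref{variation}. The second equality holds for every curve of finite energy. The conclusion of Theorem~\ref{th:main} therefore also holds for all local minimizers and all critical points of $E$ among the curves of finite energy from $x$ to $y$.
\end{remark}

\begin{remark}[The field $\chi$]
Let $f_1,\dots,f_d$ be a parallel orthonormal frame with $\Sigma_tf_i=\lambda_i^2f_i$, and write $N=\sum_{i,j}N_{ij}f_i\otimes f_j$. Then
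\[
\chi=\sum_{i<j}(\lambda_j^{-2}-\lambda_i^{-2})N_{ij}\,f_i\wedge f_j.
\]
The tensor $N$ depends only on the curve, so this formula separates the role of the path from that of the anisotropy. If $\Sigma$ is a multiple of the identity, then $\chi=0$ and \eqref{mpp} is the geodesic equation.
\end{remark}

\appendix
\section{Reparametrization to constant speed}\label{sec:repar}
Let $c$ be a curve starting at $x$, with $\ell=L(c)$. If $\ell=0$, then $c$ is constant and we put $\tilde c=c$. Otherwise, put $\sigma(t)=\frac{T}{\ell}L(c|_{[0,t]})$. Since parallel transport is an isometry, $|\dot c|^2\le\|\Sigma\|\,h^c(\dot c\otimes\dot c)$, and so $d_g(c(t),c(t'))\le C|\sigma(t)-\sigma(t')|$. It follows that $c=\tilde c\circ\sigma$ for a Lipschitz curve $\tilde c:[0,T]\to M$. As $\sigma$ is nondecreasing and absolutely continuous, the chain rule shows that parallel transport along $c$ up to time $t$ equals parallel transport along $\tilde c$ up to time $\sigma(t)$. A change of variables now gives
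\[
L(\tilde c|_{[0,\sigma(t)]})=L(c|_{[0,t]})=\ell\,\sigma(t)/T,
\]
so $\tilde c$ has constant speed $\ell/T$. By the Cauchy--Schwarz inequality,
\[
2TE(\tilde c)=L(c)^2\le2TE(c),
\]
with equality exactly when $c$ has constant speed. Hence $\inf2TE=\inf L^2$ over the curves from $x$ to $y$, and the minimizers of $E$ are the minimizers of $L$ that have constant speed.

\end{document}
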